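\documentclass[12pt,a4paper]{article}

\usepackage{mathptmx}
\usepackage{amsfonts,amssymb,amsthm,amsmath,url,cite}

\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\rp}{{\mathrm p}}
\newcommand{\rs}{{\mathrm s}}
\newcommand{\rc}{{\mathrm c}}
\newcommand{\rac}{{\mathrm{ac}}}
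\newcommand{\rsc}{{\mathrm{sc}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corol}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Spectral types of self-adjoint extensions with~arbitrary Weyl functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the spectral types of self-adjoint extensions to those of the
values of the Krein $\mathcal Q$-function (Weyl function), assuming
nothing about the form of this function. In the gaps of the reference
operator, the spectral type, the Hausdorff decomposition and the
multiplicity depend on the energy and on a coupling constant in the same
way for the extensions and for the boundary operators. A unitary
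equivalence of the two families holds on the whole real line. The
pointwise correspondence of the absolutely continuous and singular
spectra, known for special $\mathcal Q$-functions, is shown to be false
in general. An application to quantum graphs is given.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Quantum graphs, arrays of quantum dots and many other solvable models
are described by self-adjoint extensions $H_\Lambda$ of symmetric
operators with infinite deficiency indices. A boundary triple attaches to
such a model a reference extension $H^0$ and a holomorphic function $Q$
whose values act in a boundary space $\cG$, see \cite{DM,BGP}. The
boundary operator $Q(x)-\Lambda$ is usually simpler than $H_\Lambda$; for
a quantum graph it is a discrete operator depending on the energy $x$.
It is therefore natural to ask for which parts of the spectrum one has
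\begin{equation}\label{eq-naive}
x\in\spec_\bullet H_\Lambda\quad\Longleftrightarrow\quad
0\in\spec_\bullet\big(Q(x)-\Lambda\big),\qquad x\in\mR\cap\res H^0.
\end{equation}

Br\"uning, Geyler and Pankrashkin proved \eqref{eq-naive} for the
eigenvalues and for the discrete and essential spectra
\cite[Theorem 3.3]{BGP}. Their main result \cite[Theorem 3.16]{BGP} gives
it for all the spectral types under the assumption
\begin{equation}\label{eq-special}
Q(z)-\Lambda=\frac{A-m(z)}{n(z)},
\end{equation}
where $m$, $n$ are scalar functions and $A$ is self-adjoint. Under the same
assumption Pankrashkin showed that the part of $H_\Lambda$ in a gap of $H^0$
is unitarily equivalent to a function of $A$ \cite{P12}, and then found
the unitary map explicitly \cite{P13}. The case of constant $n$ goes back
to \cite{ABMN}, and further consequences for graphs are given in \cite{LP}.
To our knowledge these are the strongest results of this kind.

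For general $Q$ the continuous spectra have been described through the
limit values of the non-self-adjoint operators
$(Q(x+iy)-\Lambda)^{-1}$, see \cite{BMN,BGP,MN,BR}. One can also linearize
$Q(z)-\Lambda$ on suitable intervals \cite{VM,LMM}, but the linearization
is defined implicitly, and not by the spectral properties of the operators
$Q(x)-\Lambda$.

Our first aim is to remove the assumption \eqref{eq-special}. To this end
we compare two families, the extensions $H_{\Lambda+t}$, $t\in\mR$, and the
boundary operators $Q(x)-\Lambda$. We show that the $(x,t)$-plane over
the gaps of $H^0$ contains three disjoint sets whose horizontal sections
carry the point, absolutely continuous and singular continuous parts of
\emph{every} $H_{\Lambda+t}$, and whose vertical sections carry the same
parts of \emph{every} $Q(x)-\Lambda$. The multiplicities and the Hausdorff
decompositions are shared in the same way.

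The second aim is to leave the gaps. After passing to boundary values and
dilations, the two families turn out to be unitarily equivalent on the
whole line. In particular, in a gap, $H_{\Lambda+t}$ has a given pure type
for almost every $t$ if and only if $Q(x)-\Lambda$ has this type for almost
every $x$. The unitary equivalence of \cite{P12} is a special case of our
formulas.

The third aim is to decide \eqref{eq-naive} itself. It is false: the types
of $H_\Lambda$ and of all the operators $Q(x)-\Lambda$ can be prescribed
independently. Moreover, ``almost every $t$'' cannot be improved, since the
exceptional couplings can include any given null set.

Several ingredients come from earlier work. The estimate in
section~\ref{sec-gap} is a non-commutative counterpart of
\cite[Lemma 3.14]{BGP}. Section~\ref{sec-line} rests on spectral averaging
\cite{BS,Al,SW}. Operator-valued versions of it are known for trace class
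and finite rank perturbations \cite{GMN,LT}, and self-adjoint dilations
appear in this context in \cite{GMN}. Slices of measures associated with
functions of several variables are used in \cite{Dou}. So we do not regard
the averaging identity as new in spirit; our contribution is to match the
spectral types and multiplicities in its two disintegrations. The
stability of dense point spectra for almost every coupling was studied in
\cite{SW,How}. Singular spectra under general perturbations are also the
subject of the recent preprint \cite{LST}, with which we have not compared
section~\ref{sec-line} in detail.

Section~\ref{sec-pre} fixes the notation. The result for gaps is
theorem~\ref{thm-common} in section~\ref{sec-gap}. Section~\ref{sec-line}
treats the whole line (theorems~\ref{thm-unit}, \ref{thm-ae} and
\ref{thm-every}). The counterexamples are constructed in
section~\ref{sec-ex}, and section~\ref{sec-graph} deals with quantum graphs.

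\section{Extensions and their spectral measures}\label{sec-pre}

\subsection{Setting and notation}

Hilbert spaces are separable, and scalar products are antilinear in the
first argument. Throughout the paper
\begin{itemize}
\item $S$ is a closed densely defined symmetric operator in $\cH$ with equal
non-zero deficiency indices, and $(\cG,\Gamma_1,\Gamma_2)$ is a boundary triple
for $S^*$; thus $(\Gamma_1,\Gamma_2)$ maps $\dom S^*$ onto $\cG\oplus\cG$ and
\[
\langle u|S^*v\rangle-\langle S^*u|v\rangle=
\langle\Gamma_1u|\Gamma_2v\rangle-\langle\Gamma_2u|\Gamma_1v\rangle;
\]
\item $H^0$ is the restriction of $S^*$ to $\ker\Gamma_1$, and
$R^0(z):=(H^0-z)^{-1}$;
\item $\gamma(z)$ is the inverse of $\Gamma_1:\ker(S^*-z)\to\cG$, and
$Q(z):=\Gamma_2\gamma(z)$, $z\in\res H^0$;
\item $\Lambda$ is a self-adjoint, possibly unbounded, operator in $\cG$, and
$T(z):=Q(z)-\Lambda$;
\item $H_t\equiv H_{\Lambda+t}$, $t\in\mR$, is the restriction of $S^*$ given by
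$\Gamma_2u=(\Lambda+t)\Gamma_1u$, and $R_t(z):=(H_t-z)^{-1}$;
\item $\cH_1$ is the closed span of the subspaces $\ker(S^*-z)$, $z\notin\mR$;
\item $P_B(L)$ is the spectral projector of a self-adjoint operator $L$ on a Borel
set $B$;
\item $Y^t:=\{x:(x,t)\in Y\}$ and $Y_x:=\{t:(x,t)\in Y\}$ for $Y\subset\mR^2$.
\end{itemize}
The labels $\rp,\rac,\rsc,\rs,\rc$ refer to the point, absolutely continuous,
singular continuous, singular and continuous parts; $\spec_\rp$ is the closure
of the set of eigenvalues. Extensions given by linear relations are reduced
to the above setting in \cite[Theorem 1.32]{BGP}.

We recall from \cite[Section 1.3]{BGP} that $\gamma(z)$ is a topological
isomorphism onto $\ker(S^*-z)$, that $Q(\bar z)=Q(z)^*$, and that
\begin{gather}
\gamma(z)=(H^0-\zeta)R^0(z)\gamma(\zeta),\qquad
\Gamma_2u=\gamma(\bar z)^*(H^0-z)u\quad(u\in\dom H^0),\label{eq-gam}\\
\Im Q(z)=\Im z\;\gamma(z)^*\gamma(z),\qquad Q'(z)=\gamma(\bar z)^*\gamma(z).
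\label{eq-Q}
\end{gather}
For $\Im z>0$ we have $\Im Q(z)\ge c_z>0$, hence
\begin{equation}\label{eq-inv}
\big\|(w-T(z))^{-1}\big\|\le\big(c_z+|\Im w|\big)^{-1},\qquad \Im w\le0.
\end{equation}
With $M_t(z):=(t-T(z))^{-1}$, Krein's formula reads
\begin{equation}\label{eq-krein}
R_t(z)=R^0(z)+\gamma(z)M_t(z)\gamma(\bar z)^*,\qquad z\notin\mR.
\end{equation}

\subsection{Operator measures}

Fix an orthonormal basis $(e_j)_{j\ge1}$ of $\cG$. Let $L$ be a self-adjoint
operator in a space $\cK$, and let $V:\cG\to\cK$ be a bounded map such that the
vectors $P_B(L)Vg$ are total in $\cK$. We say that the operator measure
\[
\Sigma(B):=V^*(1+L^2)P_B(L)V,\qquad B\text{ bounded},
\]
\emph{represents} $L$. Its \emph{scalar measure}
$\sigma:=\sum_j2^{-j}\langle e_j|\Sigma e_j\rangle$ has the same null sets as the
spectral measure of $L$. Its \emph{density matrix} is
$D_{jk}:=d\langle e_j|\Sigma e_k\rangle/d\sigma$.

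In the spectral representation of $L$, the matrix $D(s)$ is proportional to the
Gram matrix of the vectors $(Ve_j)(s)$, and these span the fiber. Therefore the
multiplicity function of $L$ is the rank of $D$, i.e.\ the supremum of the sizes
of its non-zero principal minors. In particular, $\Sigma$ determines $L$ up to
unitary equivalence.

For $y>0$ put
\[
\wt\Sigma(s,y):=\int\frac{y\,\Sigma(dr)}{(r-s)^2+y^2},\qquad
\wt\sigma(s,y):=\int\frac{y\,\sigma(dr)}{(r-s)^2+y^2}.
\]
We need the following classical facts on the limit $y\to0+$.
\begin{itemize}
\item[(F1)] $\wt\sigma(s,y)\to\pi\,d\sigma^\rac/ds$ for Lebesgue a.e.\ $s$;
$\wt\sigma(s,y)\to\infty$ for $\sigma^\rs$-a.e.\ $s$; and
$y\wt\sigma(s,y)\to\sigma(\{s\})$ for all $s$.
\item[(F2)] $\langle e_j|\wt\Sigma(s,y)e_k\rangle/\wt\sigma(s,y)\to D_{jk}(s)$ for
$\sigma$-a.e.\ $s$.
\item[(F3)] Let $0<\alpha<1$. The restriction of $\sigma$ to
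$\{s:\limsup y^{1-\alpha}\wt\sigma(s,y)=\infty\}$ is concentrated on a set of zero
$\alpha$-dimensional Hausdorff measure, and the rest of $\sigma$ vanishes on all such
sets. These two parts are called \emph{$\alpha$-singular} and
\emph{$\alpha$-continuous}.
\end{itemize}
For (F1) and (F2) see e.g.\ \cite[Section 3]{LT}. The fact (F3) is the
Rogers--Taylor decomposition \cite{RT} in the form given in \cite{dRJLS}.
We say that $L$ \emph{has no $\bullet$-part in $B$} if $\sigma^\bullet(B)=0$. For open
$B$ this means that $B\cap\spec_\bullet L=\emptyset$.

\begin{lem}\label{lem-sigma}
The subspace $\cH_1$ reduces every $H_t$, and $H_t=H^0$ on $\cH_1^\perp$. The part
$H'_t$ of $H_t$ in $\cH_1$ is represented by the measure $\Sigma_t$ corresponding to
$V_t:=\gamma(i)M_t(i)$. Moreover,
\begin{enumerate}
\item[(1)] for $z=x+iy$, $y>0$, one has
$\wt\Sigma_t(x,y)=\Im M_t(z)=yM_t(z)^*\gamma(z)^*\gamma(z)M_t(z)$;
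\item[(2)] $\Sigma_t(\{x\})=(\Gamma_1P)(\Gamma_1P)^*$ with $P=P_{\{x\}}(H_t)$;
\item[(3)] $t\mapsto\int f\,d\Sigma_t$ is norm continuous for every $f\in C_c(\mR)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma_t(z):=\gamma(z)M_t(z)$. The vector $v=\gamma_t(z)h$ satisfies $S^*v=zv$ and
$(\Lambda+t)\Gamma_1v-\Gamma_2v=h$. Hence $\gamma_t(z)h-V_th\in\dom H_t$, and applying
$H_t-z$ we find
\begin{equation}\label{eq-gt}
\gamma_t(z)=V_t+(z-i)R_t(z)V_t=(H_t-i)R_t(z)V_t .
\end{equation}
The range of $\gamma_t(z)$ is dense in $\ker(S^*-z)$. So $\cH_1$ is the smallest
closed subspace that reduces $H_t$ and contains $\ran V_t$. On $\cH_1^\perp$ we have
$\gamma(\bar z)^*=0$, and $R_t(z)=R^0(z)$ there by \eqref{eq-krein}.

By \eqref{eq-Q}, $\Im M_t(z)=M_t(z)^*\big(\Im Q(z)\big)M_t(z)=y\gamma_t(z)^*\gamma_t(z)$,
and \eqref{eq-gt} gives (1). Green's identity for $u\in\dom H_t$ and $v=V_th$ gives
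$V_t^*(H_t+i)u=\Gamma_1u$. Thus $\Gamma_1P=(x+i)V_t^*P$, which proves (2). Finally, $V_t$
and $R_t(\pm i)$ are norm continuous in $t$, whence (3).
\end{proof}

The scalar measure of $\Sigma_t$ will be denoted by $\mu_t$. Note that $H_t$ and $H'_t$
have the same part in $\mR\cap\res H^0$.

\section{Spectral types in the gaps}\label{sec-gap}

\subsection{Comparison of spectral measures}

The results of this section hold on the Borel set
\[
J:=\Big\{x\in\mR:\ \sup_{0<y\le1}\|\gamma(x+iy)\|<\infty\Big\}.
\]
It contains all the gaps of $H^0$ and may also meet $\spec H^0$.

\begin{lem}\label{lem-J}
For $x\in J$ the norm limit $Q(x):=Q(x+i0)$ exists and is self-adjoint. There are
$a,b>0$ such that for $z=x+iy$, $0<y\le1$,
\[
a\le\gamma(z)^*\gamma(z)\le b,\qquad \|Q(z)-Q(x)\|\le by .
\]
\end{lem}

\begin{proof}
Let $b:=\sup_{0<y\le1}\|\gamma(z)\|^2$. By \eqref{eq-gam},
$\gamma(i)=\big(1+(i-z)R^0(i)\big)\gamma(z)$, so
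$\|\gamma(i)g\|\le(2+|x|)\|\gamma(z)g\|$. This gives the lower bound. Again by
\eqref{eq-gam}, $\gamma(\bar z)$ and $\gamma(z)$ differ by a unitary factor. Hence
\eqref{eq-Q} gives $\|Q'(z)\|\le b$ and $\|\Im Q(z)\|\le by$, and the remaining
assertions follow.
\end{proof}

Thus $T(x)$ is self-adjoint for $x\in J$. It is represented by its own spectral
measure $E_x(B):=P_B(T(x))$ (take $V=(T(x)-i)^{-1}$). We write $\nu_x$ for the scalar
measure of $E_x$.

\begin{thm}\label{thm-comp}
For $x\in J$ there is a constant $C$, depending only on the numbers $a,b$ of
lemma~\ref{lem-J}, such that for all $t\in\mR$ and $0<y\le1$
\begin{equation}\label{eq-comp}
C^{-1}\wt E_x(t,y)\le\wt\Sigma_t(x,y)\le C\,\wt E_x(t,y).
\end{equation}
\end{thm}

\begin{proof}
Put $z=x+iy$ and
\[
M:=M_t(z),\qquad X:=\big(t-iy-T(x)\big)^{-1},\qquad W:=Q(z)-Q(x)-iy.
\]
Then $M^{-1}=X^{-1}-W$, hence $M=(1+MW)X$ and $X=(1-XW)M$. We have $\|X\|\le1/y$,
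$\|M\|\le1/(ay)$ and $\|W\|\le(b+1)y$. Therefore, for all $g\in\cG$,
\[
\frac{1}{b+2}\,\|Xg\|\le\|Mg\|\le\Big(1+\frac{b+1}{a}\Big)\|Xg\|.
\]
Now $\langle g|\wt E_x(t,y)g\rangle=y\|Xg\|^2$, while
$\langle g|\wt\Sigma_t(x,y)g\rangle=y\|\gamma(z)Mg\|^2$ lies between $ay\|Mg\|^2$ and
$by\|Mg\|^2$.
\end{proof}

\begin{rem}
For bounded $\Lambda$ the set $J$ cannot be enlarged. Indeed, suppose that
\eqref{eq-comp} holds with the spectral measure of some bounded self-adjoint
operator in place of $E_x$. Multiplying by $t^2$ and letting $t\to\infty$ we obtain
$\gamma(x+iy)^*\gamma(x+iy)\le C$.
\end{rem}

\subsection{Common supports and multiplicities}

For $(x,t)\in J\times\mR$ put
\[
p\equiv p(x,t,y):=\wt\nu_x(t,y)=\sum_j2^{-j}y\,\big\|(T(x)-t-iy)^{-1}e_j\big\|^2 .
\]
With all limits taken as $y\to0+$, define the following Borel subsets of $J\times\mR$:
\begin{gather*}
Z_\rac:=\{0<\liminf p\le\limsup p<\infty\},\qquad Z_\rs:=\{\lim p=\infty\},\\
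Z_\rp:=\{\liminf yp>0\},\qquad Z_\rsc:=Z_\rs\setminus Z_\rp,\qquad
Z_\rc:=Z_\rac\cup Z_\rsc,\\
Z_\alpha:=\{\limsup y^{1-\alpha}p=\infty\},\qquad 0<\alpha<1.
\end{gather*}
Let $N(x,t)$ be the supremum of those $n\ge0$ for which there are $j_1<\dots<j_n$ with
\[
\liminf\;p^{-n}\det\big(\langle e_{j_k}|\wt E_x(t,y)e_{j_l}\rangle\big)_{k,l=1}^n>0 .
\]
At a point $(x,t)$, all these objects are determined by the single self-adjoint
operator $Q(x)-\Lambda-t$.

\begin{thm}\label{thm-common}
For every $t\in\mR$ and every $x\in J$ the following holds.
\begin{enumerate}
\item[(1)] For $\bullet\in\{\rp,\rac,\rsc,\rs,\rc\}$, the $\bullet$-part of $H'_t$ in $J$
is the part of $H'_t$ in the set $(Z_\bullet)^t$, and the $\bullet$-part of $T(x)$ is the
part of $T(x)$ in the set $(Z_\bullet)_x$. On the sections of $Z_\rac$ the corresponding
spectral measures are equivalent to the Lebesgue measure.
\item[(2)] In the same sense, the sections of $Z_\alpha$ give the $\alpha$-singular parts,
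and their complements give the $\alpha$-continuous parts.
\item[(3)] $N(\cdot,t)$ is the multiplicity function of $H'_t$ on $J$, and $N(x,\cdot)$ is
the multiplicity function of $T(x)$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider first $T(x)$. By (F1), $\nu_x^\rac$ is concentrated on $(Z_\rac)_x$ and has a
positive density a.e.\ on this set. The measure $\nu_x^\rs$ is concentrated on the Lebesgue
null set $(Z_\rs)_x$, which is disjoint from $(Z_\rac)_x$. Finally, $(Z_\rp)_x$ is the set
of atoms of $\nu_x$. This proves (1), and (2) is (F3). By (F2), for $\nu_x$-a.e.\ $t$ the
expressions in the definition of $N(x,t)$ converge to the principal minors of the density
matrix. This proves (3).

Now replace $\wt E_x(t,y)$ by $\wt\Sigma_t(x,y)$ and $p$ by $\wt\mu_t(x,y)$ in all the
definitions. By theorem~\ref{thm-comp}, $p$ changes by a factor between $C^{-1}$ and $C$.
The determinant is monotone on positive semidefinite matrices, so each minor of size $n$
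changes by a factor between $C^{-n}$ and $C^n$. Hence neither the sets nor the function $N$
change. The argument of the first paragraph, applied to $\Sigma_t$ in the variable $x$,
then gives the assertions for $H'_t$.
\end{proof}

\section{Spectral types on the whole line}\label{sec-line}

\subsection{Boundary values and averaging}

The function $Q$ need not have boundary values on $\spec H^0$, so we take the limits of
resolvents instead. Write $\cP_z(s):=\pi^{-1}|\Im z|\,|s-z|^{-2}$ for the Poisson kernel.
For $g\in\cG$ put
\[
u(z,w):=\Im\big\langle g\big|(w-T(z))^{-1}g\big\rangle,\qquad \Im z>0,\quad\Im w\le0.
\]

\begin{lem}\label{lem-dil}
There is a Borel set $X\supset J$ of full Lebesgue measure with the following property.
For $x\in X$ there is a self-adjoint operator $\wh T(x)$ in a space $\cK_x\supset\cG$ such
that the vectors $P_B(\wh T(x))g$, $g\in\cG$, are total, and the compression $E_x$ of its
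spectral measure to $\cG$ satisfies
\begin{equation}\label{eq-bv}
\lim_{y\to0+}\big(w-T(x+iy)\big)^{-1}g=\int\frac{E_x(dt)g}{w-t},\qquad \Im w<0,\quad g\in\cG.
\end{equation}
For $x\in J$ one has $\cK_x=\cG$ and $\wh T(x)=T(x)$.
\end{lem}

\begin{proof}
The operators $C(z):=(T(z)-i)(T(z)+i)^{-1}$, $\Im z>0$, are contractions depending
holomorphically on $z$. By Fatou's theorem for operator functions \cite[Section V.2]{SF},
the strong limit $C(x):=C(x+i0)$ exists for a.e.\ $x$. For $\Im w<0$ we have
\[
(w-T(z))^{-1}=r_w(C(z)),\qquad r_w(\zeta):=\frac{1-\zeta}{(w-i)-(w+i)\zeta},
\]
and $r_w$ is holomorphic near the closed unit disk. So the limit in \eqref{eq-bv} equals
$r_w(C(x))g$.

Let $U_x$ be the minimal unitary dilation of $C(x)$. Compress its spectral measure to
$\cG$, discard the point $\zeta=1$, and transport the rest to $\mR$ by
$t=i(1+\zeta)/(1-\zeta)$. Since $r_w(\zeta)=(w-t)^{-1}$ and $r_w(1)=0$, we obtain a measure
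$E_x$ that satisfies \eqref{eq-bv} and $E_x(\mR)\le1$. The function $u(\cdot,w)$ is bounded
and harmonic, hence
\begin{equation}\label{eq-u1}
u(z,w)=\pi\iint\cP_z(x)\cP_w(t)\,\langle g|E_x(dt)g\rangle\,dx,\qquad \Im w<0.
\end{equation}

Take $z=i$, $w=-i\eta$, multiply by $\eta$ and let $\eta\to\infty$. As
$w(w-T(i))^{-1}g\to g$, we get
\[
\|g\|^2=\int\cP_i(x)\langle g|E_x(\mR)g\rangle\,dx.
\]
Applying this to all $g=e_j$ we see that $E_x(\mR)=1$ for a.e.\ $x$. Let $X$ be the set of
such $x$. For $x\in X$ the eigenprojector of $U_x$ at $1$ annihilates $\cG$, so it vanishes
by minimality. Hence $U_x$ is the Cayley transform of a self-adjoint operator $\wh T(x)$.
For $x\in J$, the limit $C(x)$ exists and is the unitary Cayley transform of $T(x)$.
\end{proof}

The measure $E_x$ represents $\wh T(x)$, and we keep the notation $\nu_x$ for its scalar
measure. The families $E_x$ and $\Sigma_t$ are Borel in $x$ and $t$, by \eqref{eq-bv} and
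lemma~\ref{lem-sigma}(3).

\begin{rem}
The operator $\wh T(x)$ is the minimal self-adjoint dilation of the maximal dissipative
operator whose Cayley transform is $C(x)$. The dilation of a completely non-unitary
contraction is absolutely continuous \cite[Section II.6]{SF}. So the singular part of
$\wh T(x)$ acts in $\cG$ and comes from the self-adjoint part of this dissipative operator.
\end{rem}

\begin{prop}\label{prop-av}
For all $g,h\in\cG$ one has the equality of measures on $\mR^2$
\begin{equation}\label{eq-av}
\langle g|\Sigma_t(dx)h\rangle\,dt=\langle g|E_x(dt)h\rangle\,dx .
\end{equation}
\end{prop}

\begin{proof}
By polarization we may take $h=g$. By \eqref{eq-inv}, $u(z,\cdot)$ is bounded and harmonic
in the lower half-plane, and continuous up to $\mR$. Its boundary values are given by
lemma~\ref{lem-sigma}(1), so
\[
u(z,w)=\pi\iint\cP_z(x)\cP_w(t)\,\langle g|\Sigma_t(dx)g\rangle\,dt .
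\]
Comparing with \eqref{eq-u1}, we see that the two measures in \eqref{eq-av} give the same
finite integral to each function $\cP_z(x)\cP_w(t)$.

Let $f_1,f_2\in C_c(\mR)$. Integrate this equality against $f_1(\Re z)f_2(\Re w)$ with
$\Im z=-\Im w=\eps$, and let $\eps\to0$. The Poisson integrals of $f_k$ converge to $f_k$ and
are $O\big((1+s^2)^{-1}\big)$ uniformly in $\eps\le1$. By dominated convergence, the two
measures agree on $f_1(x)f_2(t)$, hence they coincide.
\end{proof}

In particular, we have a measure
\[
\omega:=\mu_t(dx)\,dt=\nu_x(dt)\,dx .
\]

\subsection{Unitary equivalence of the two families}

We form the direct integral of the spaces $\cK_x$, the measurable structure being generated
by the fields $x\mapsto P_B(\wh T(x))g$.

\begin{thm}\label{thm-unit}
There is a unique unitary operator
\[
\cU:\ L^2(\mR,dt;\cH_1)\to\int^\oplus\cK_x\,dx
\]
which maps $t\mapsto(H_t-i)f(H_t,t)V_tg$ to $x\mapsto f(x,\wh T(x))g$ for all $g\in\cG$ and all
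bounded Borel functions $f$ with compact support in $\mR^2$. It satisfies
\[
\cU\Big(\int^\oplus H'_t\,dt\Big)\cU^*=x,\qquad
\cU\,t\,\cU^*=\int^\oplus\wh T(x)\,dx,
\]
where $x$ and $t$ denote the multiplications by these variables. For a Borel set
$I\subset J$, it maps $\int^\oplus\ran P_I(H'_t)\,dt$ onto $L^2(I;\cG)$, and $t$ becomes the
multiplication by $Q(x)-\Lambda$.
\end{thm}

\begin{proof}
The scalar product of two vectors of the first kind, built from $(f_1,g_1)$ and
$(f_2,g_2)$, is the integral of $\bar f_1f_2$ against
$\langle g_1|\Sigma_t(dx)g_2\rangle\,dt$. For vectors of the second kind it is the integral
of $\bar f_1f_2$ against $\langle g_1|E_x(dt)g_2\rangle\,dx$. By proposition~\ref{prop-av}
the map is well defined and isometric on linear combinations.

Let $\Phi$ be orthogonal to all vectors of the first kind. Take $f=1_B(x)1_{B'}(t)$, where
$B$ is a rational interval and $B'$ is any bounded Borel set. We find that, for a.e.\ $t$,
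the vector $\Phi(t)$ is orthogonal to $(H_t-i)P_B(H_t)V_te_j$ for all $B$ and $j$. These
vectors are total in $\cH_1$, so $\Phi=0$. The vectors of the second kind are total for the
same reason. Hence $\cU$ is unitary.

Replacing $f$ by $hf$ shows that $\cU$ intertwines $h(H'_t,t)$ with $h(x,\wh T(x))$ for every
bounded Borel function $h$. This gives the remaining assertions.
\end{proof}

\begin{thm}\label{thm-ae}
\begin{enumerate}
\item[(1)] Let $Y\subset\mR^2$ be a Borel set and $\bullet\in\{\rac,\rs\}$. The following
conditions are equivalent:
\begin{itemize}
\item $H'_t$ has no $\bullet$-part in $Y^t$ for a.e.\ $t$;
\item $\wh T(x)$ has no $\bullet$-part in $Y_x$ for a.e.\ $x$.
\end{itemize}
If $Y\subset J\times\mR$, the same holds for $\bullet\in\{\rp,\rsc,\rc\}$ and for the
$\alpha$-singular and $\alpha$-continuous parts.
\item[(2)] There is a Borel function on $\mR^2$ which is the multiplicity function of $H'_t$
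for a.e.\ fixed $t$, and of $\wh T(x)$ for a.e.\ fixed $x$.
\item[(3)] Let $I\subset\mR$ be a Borel set. The operator $H'_t$ is pure point in $I$ for
a.e.\ $t$ if and only if, for a.e.\ $x\in I$, the subspaces $\Gamma_1\ker(H_t-x)$, $t\in\mR$,
span a dense subset of $\cG$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) It suffices to show that
\begin{equation}\label{eq-types}
\mu_t^\bullet(dx)\,dt=\nu_x^\bullet(dt)\,dx
\end{equation}
on the sets in question. The Borel set $\{(x,t):\wt\mu_t(x,y)\to\infty\}$ has zero planar
measure by (F1) and Fubini's theorem, and it carries $\mu_t^\rs(dx)\,dt$. The measure
$\mu_t^\rac(dx)\,dt$ vanishes on planar null sets. So these two measures are the singular and
absolutely continuous parts of $\omega$ with respect to the planar Lebesgue measure. The same
argument applies to $\nu_x$. The uniqueness of the Lebesgue decomposition gives
\eqref{eq-types} for $\bullet\in\{\rac,\rs\}$.

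On $J\times\mR$, theorem~\ref{thm-common} shows that, for each of the listed parts, both sides
of \eqref{eq-types} are the restriction of $\omega$ to one and the same set.

(2) Let $D_{jk}(x,t)$ be a Borel density of the measure \eqref{eq-av}, with $g=e_j$ and
$h=e_k$, with respect to $\omega$. Testing on products of a rational interval and a bounded
Borel set, we see that $D(\cdot,t)$ is the density matrix of $\Sigma_t$ for a.e.\ $t$. Likewise,
$D(x,\cdot)$ is the density matrix of $E_x$ for a.e.\ $x$. The rank of $D$ is the required
function.

(3) Put $\cE:=\{(x,t):\mu_t(\{x\})>0\}$; this is a Borel set by (F1). By
lemma~\ref{lem-sigma}(2), $t\in\cE_x$ if and only if $\Gamma_1\ker(H_t-x)\ne\{0\}$. The
operator $H'_t$ is pure point in $I$ for a.e.\ $t$ if and only if
$\omega\big((I\times\mR)\setminus\cE\big)=0$, that is,
\begin{equation}\label{eq-full}
E_x(\cE_x)=1\quad\text{for a.e. }x\in I.
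\end{equation}

We claim that, if $x\in X$ is not an eigenvalue of $H^0$, then
\begin{equation}\label{eq-incl}
\Gamma_1\ker(H_t-x)\subset\ker\big(\wh T(x)-t\big)\quad\text{for all }t.
\end{equation}
Let $H_tv=xv$, $g=\Gamma_1v$ and $z=x+iy$. Then $v-\gamma(z)g\in\dom H^0$ and
$(H^0-z)(v-\gamma(z)g)=-iyv$. Applying $\Gamma_2$ and using \eqref{eq-gam} we get
\[
\big(t-T(z)\big)g=-iy\,\gamma(\bar z)^*v=-iy\,\gamma(-i)^*(H^0-i)R^0(z)v .
\]
The right-hand side tends to $0$ as $y\to0+$, because $x$ is not an eigenvalue of $H^0$. Hence
$(w-T(z))^{-1}g\to(w-t)^{-1}g$ for $\Im w<0$. By \eqref{eq-bv}, the spectral measure of $g$ for
$\wh T(x)$ is concentrated at $t$, which proves \eqref{eq-incl}.

By \eqref{eq-incl}, $\cE_x$ is countable for a.e.\ $x$, and the spanning condition implies
\eqref{eq-full}. Conversely, assume \eqref{eq-full}. By the proof of (2), for $\omega$-a.e.\
$(x,t)$ the operators $\Sigma_t(\{x\})$ and $E_x(\{t\})$ have the matrices
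$\mu_t(\{x\})D(x,t)$ and $\nu_x(\{t\})D(x,t)$. For a.e.\ $x$, the section of the exceptional set
contains no atom of $\nu_x$. For such $x$ and all $t\in\cE_x$, the operator $E_x(\{t\})$ is
therefore a multiple of $\Sigma_t(\{x\})$. By lemma~\ref{lem-sigma}(2), its range lies in
$\Gamma_1\ker(H_t-x)$. Since $\sum_{t\in\cE_x}E_x(\{t\})=1$, these subspaces span a dense set.
\end{proof}

\begin{rem}
For $\dim\cG=1$, item (3) is the Simon--Wolff criterion \cite{SW}. This case also shows that
the condition $Y\subset J\times\mR$ in item (1) cannot be dropped. Let the measure in the
Nevanlinna representation of $Q$ be
$\rho=\sum_{n\ge1}\sum_{k\in\mZ}3^{-n}\delta_{k2^{-n}}$. Then $Q(x+i0)$ is real a.e., so
$\wh T(x)$ is a number. But $\int(s-x)^{-2}\rho(ds)=\infty$ for all $x$, so no $H'_t$ has
eigenvalues.
\end{rem}

\subsection{Individual extensions}

The next theorem has no exceptional couplings and requires no gap. Its first part shows that
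$H'_t$ is determined, up to unitary equivalence, by the restrictions of the measures $E_x$ to
an arbitrarily small neighborhood of $t$.

\begin{thm}\label{thm-every}
Let $t\in\mR$ be arbitrary.
\begin{enumerate}
\item[(1)] For $f\in C_c(\mR)$ one has, in the operator norm,
\[
\int f\,d\Sigma_t=\lim_{\eps\to0+}\frac1{2\eps}\int f(x)\,E_x\big([t-\eps,t+\eps]\big)\,dx .
\]
\item[(2)] Let $g\in\cG$, and let $I$ be the set of those $x\in X$ for which the finite limit
\[
\ell(x):=\lim_{\eta\to0+}\big\langle g\big|(t-i\eta-\wh T(x))^{-1}g\big\rangle
\]
exists. Then $\langle g|M_t(x+i0)g\rangle=\ell(x)$ for a.e.\ $x\in I$. In particular, the
absolutely continuous part of $\langle g|\Sigma_tg\rangle$ has the density $\pi^{-1}\Im\ell$ on $I$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By proposition~\ref{prop-av}, the expression under the limit is the average of
$\int f\,d\Sigma_s$ over $s\in[t-\eps,t+\eps]$. Apply lemma~\ref{lem-sigma}(3).

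(2) We use the argument of the Khinchin--Ostrowski theorem. The functions
\[
f_\eta(z):=\big(i+\langle g|(t-i\eta-T(z))^{-1}g\rangle\big)^{-1},\qquad\eta\ge0,
\]
are holomorphic and bounded by $1$ in the upper half-plane, where $f_{1/n}\to f_0$ pointwise.
The Poisson kernels are total in $L^1(\mR)$, so the boundary functions converge in the weak-$*$
topology of $L^\infty(\mR)$. By \eqref{eq-bv}, they also converge pointwise on $I$ to
$(i+\ell)^{-1}$. The two limits agree a.e.\ on $I$. The last assertion follows from (F1).
\end{proof}

When the boundary operators are functions of one operator, the limit in (1) can be computed.

\begin{corol}\label{cor-comm}
Let $I\subset\res H^0$ be an open interval. Assume that $T(x)=\tau(x,A)$ for $x\in I$, where $A$
is self-adjoint and $\tau$ is a real Borel function of class $C^1$ in $x$. Then
$\partial_x\tau(\cdot,\lambda)>0$ on $I$ for all $\lambda$ outside a set of zero spectral measure
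for $A$.

Let $\cD$ be the set of the remaining $\lambda$ for which $\tau(\cdot,\lambda)$ has a zero
$\xi(\lambda)\in I$, and put $k(\lambda):=1/\partial_x\tau(\xi(\lambda),\lambda)$. Then
\begin{equation}\label{eq-comm}
\int f\,d\Sigma_0=\big(1_\cD\,k\,f\circ\xi\big)(A),\qquad f\in C_c(I),
\end{equation}
and the part of $H_\Lambda$ in $I$ is unitarily equivalent to $\xi(A)$ acting in $\ran P_\cD(A)$.
\end{corol}

\begin{proof}
On a compact interval $K\subset I$ we have $Q'\ge c>0$. Hence, for spectrally a.e.\ $\lambda$,
\[
\tau(x',\lambda)-\tau(x,\lambda)\ge c(x'-x)\quad\text{for all rational }x<x'\text{ in }K,
\]
and so $\partial_x\tau(\cdot,\lambda)\ge c$ on $K$. Let $f$ be supported in $K$. By
theorem~\ref{thm-every}(1), $\int f\,d\Sigma_0=\lim h_\eps(A)$, where
\[
h_\eps(\lambda):=\frac1{2\eps}\int_{\{x:\,|\tau(x,\lambda)|\le\eps\}}f(x)\,dx .
\]
These functions are bounded by $\|f\|_\infty/c$ and converge pointwise to $1_\cD\,k\,f\circ\xi$.
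This proves \eqref{eq-comm}. Consequently the map
\[
(H_\Lambda-i)f(H_\Lambda)V_0g\ \mapsto\ \big(1_\cD\,k^{1/2}f\circ\xi\big)(A)g,\qquad
f\in C_c(I),\quad g\in\cG,
\]
preserves scalar products. It takes a total set of $\ran P_I(H_\Lambda)$ to a total set of
$\ran P_\cD(A)$, and it intertwines the two operators.
\end{proof}

For $\tau(x,\lambda)=(\lambda-m(x))/n(x)$ one has $\xi=m^{-1}$. We thus recover the main theorem
of \cite{P12}, which in turn implies \cite[Theorem 3.16]{BGP}.

\begin{rem}
For a fixed $t$ and energies outside $J$, theorem~\ref{thm-every} is all that we prove. We do not
claim there a pointwise description like that of theorem~\ref{thm-common}.
\end{rem}

\section{Counterexamples}\label{sec-ex}

\subsection{Auxiliary constructions}

Let $A$ and $B$ be bounded self-adjoint operators in $\cG$, with $B\ge c>0$. In
$\cH=L^2((0,1);\cG)$ let $S^*v=-v''$ on the functions $v\in H^2((0,1);\cG)$ with $v(1)=0$. Put
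\[
\Gamma_1v=B^{1/2}v(0),\qquad\Gamma_2v=B^{-1/2}v'(0),\qquad\Lambda=B^{-1/2}AB^{-1/2}.
\]
This is a boundary triple, $H^0$ is the Dirichlet operator, and $Q(z)=q(z)B^{-1}$ with
$q(z)=-\sqrt z\cot\sqrt z$. The function $q$ is a diffeomorphism of the gap
$I:=(\pi^2,4\pi^2)$ onto $\mR$, and
\[
T(x)=L(q(x)),\qquad L(\xi):=B^{-1/2}(\xi-A)B^{-1/2}.
\]

The extension $H_t$ is given by $v'(0)=(A+tB)v(0)$. Apply corollary~\ref{cor-comm} to the
triple $(\cG,v(0),v'(0))$ and the parameter $A+tB$. We see that
\begin{equation}\label{eq-model}
\text{the part of $H_t$ in $I$ is unitarily equivalent to }q^{-1}(A+tB).
\end{equation}
Moreover, $M_t(z)=B^{1/2}(A+tB-q(z))^{-1}B^{1/2}$. So \eqref{eq-comm} and \eqref{eq-av} give,
after the substitution $\xi=q(x)$,
\begin{equation}\label{eq-pencil}
\langle g|P_{dt}(L(\xi))g\rangle\,d\xi=\langle\psi|P_{d\xi}(A+tB)\psi\rangle\,dt,
\qquad\psi=B^{1/2}g.
\end{equation}

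The operators $A$ and $B$ will be built from infinitely many two-level systems. Let $\cK$ have
an orthonormal basis $(\psi_F)$ indexed by the finite sets $F\subset\mN$. Let $\sigma_3^j$
multiply $\psi_F$ by $-1$ if $j\in F$ and by $1$ otherwise, and let
$\sigma_1^j\psi_F=\psi_{F\triangle\{j\}}$. These are the Pauli matrices acting in the $j$-th factor
of an infinite tensor product.

\begin{lem}\label{lem-spin}
Let $(a_j)$, $(b_j)$ be real summable sequences, and let $r_j:=(a_j^2+b_j^2)^{1/2}$. The spectral
measure of $\psi_F$ for $\sum_j(a_j\sigma_3^j+b_j\sigma_1^j)$ is the distribution of
$\sum_j\kappa_jr_j$, where $\kappa_j$ are independent random signs. The mean of $\kappa_j$ is
$a_j/r_j$ for $j\notin F$ and $-a_j/r_j$ for $j\in F$ (it is arbitrary if $r_j=0$). For $r_j>0$,
the smaller of the two probabilities satisfies
\begin{equation}\label{eq-pi}
\frac{b_j^2}{4r_j^2}\le\pi_j:=\frac12\Big(1-\frac{|a_j|}{r_j}\Big)\le\frac{b_j^2}{2r_j^2}.
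\end{equation}
\end{lem}

\begin{proof}
The Fourier transform of the spectral measure is the product over $j$ of
$\cos(sr_j)\pm i(a_j/r_j)\sin(sr_j)$, with the minus sign for $j\in F$. The bounds follow from
$1-|a_j|/r_j=(b_j/r_j)^2/(1+|a_j|/r_j)$.
\end{proof}

\subsection{Independence of the spectral types}

\begin{thm}\label{thm-indep}
Let $\bullet,\circ\in\{\rp,\rac,\rsc\}$ be arbitrary. There is a model of the above kind such that
\begin{enumerate}
\item[(1)] $I\cap\spec H_\Lambda$ is the interval $I_0:=q^{-1}([-1,1])$, and $H_\Lambda$ is purely of
type $\bullet$ there;
\item[(2)] for every $x\in I$, the operator $Q(x)-\Lambda$ is purely of type $\circ$ in
$\mR\setminus\{0\}$;
\item[(3)] $0\in\spec_\circ(Q(x)-\Lambda)$ for every $x\in I_0$.
\end{enumerate}
In particular, both implications in \eqref{eq-naive} are false for each of the types
$\rp,\rac,\rsc,\rs,\rc$.
\end{thm}

\begin{proof}
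\emph{Step 1.} Let $\theta=0,\ \pi/2,\ \pi/3$ for $\bullet=\rp,\ \rac,\ \rsc$, respectively. Define
in $\cK$
\[
A_0:=\sum_{j\ge1}2^{-j}\big(\cos\theta\,\sigma_3^j+\sin\theta\,\sigma_1^j\big),\qquad
W:=\sum_{j\ge1}j2^{-j}\sigma_3^j,\qquad\|W\|=2 .
\]
For $\theta=0$ the operator $A_0$ is diagonal, with eigenvalues dense in $[-1,1]$. Otherwise the
spectral measure of $\psi_F$ is the distribution of $\sum\kappa_j2^{-j}$. For $\theta=\pi/2$ it is
uniform on $[-1,1]$. For $\theta=\pi/3$ it has no atoms and has the support $[-1,1]$, and it is
singular by the law of large numbers. So $\spec A_0=[-1,1]$, and $A_0$ is purely of type $\bullet$.

\emph{Step 2.} Lemma~\ref{lem-spin} applies to $A_0+tW$ with $a_j=2^{-j}(\cos\theta+jt)$ and
$b_j=2^{-j}\sin\theta$. Let $\cS$ be the countable set of eventually constant sequences of signs,
and put
\[
\lambda_\kappa(t):=\sum_j\kappa_jr_j(t),\qquad\kappa\in\cS.
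\]
These functions are Lipschitz with constant $2$.

Fix $F$ and a compact interval $K\not\ni0$. There are $n\ge\max F$ and $C$ such that, for $j>n$ and
$t\in K$, we have $\sgn a_j=\sgn t$ and $\pi_j\le C/j^2$. By the Borel--Cantelli lemma, almost
surely $\kappa_j=\sgn t$ for all large $j$. So for $t\in K$ the spectral measure of $\psi_F$ is
$\sum_{\kappa\in\cS}p_\kappa(t)\delta_{\lambda_\kappa(t)}$, where $p_\kappa(t)$ is the probability of the
sequence $\kappa$. The numbers $\bar p_\kappa:=\sup_Kp_\kappa$ satisfy
\begin{equation}\label{eq-sum}
\sum_{\kappa\in\cS}\bar p_\kappa\le2^n\prod_{j>n}\big(1+C/j^2\big)<\infty .
\end{equation}

\emph{Step 3.} For $v\in[3,4]$ let $L_v(\xi)$ be the operator $L(\xi)$ corresponding to $A=A_0$ and
$B=W+v$. Fix $\xi_0\in\mR$. The difference quotients of $t\mapsto\lambda_\kappa(t)+vt$ lie in
$[1,6]$, so the equation $\lambda_\kappa(t)+vt=\xi_0$ has a unique solution $t_\kappa(v)$. We claim that
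\begin{equation}\label{eq-conc}
\text{the spectral measure of $L_v(\xi_0)$ is concentrated on }
\{0\}\cup\{t_\kappa(v):\kappa\in\cS\}.
\end{equation}

Take $F$ and $K$ as above, $g=(W+v)^{-1/2}\psi_F$, and a finite set $\cS_0\subset\cS$. Let
$\chi:\mR\to[0,1]$ be continuous, supported in $K$, and zero near the points $t_\kappa(v)$,
$\kappa\in\cS_0$. By \eqref{eq-pencil}, for small $\eps$,
\[
\frac1{2\eps}\int_{\xi_0-\eps}^{\xi_0+\eps}\langle g|\chi(L_v(\xi))g\rangle\,d\xi
\le\sum_{\kappa\in\cS}\frac1{2\eps}\int_{|t-t_\kappa(v)|\le\eps}\chi(t)p_\kappa(t)\,dt
\le\sum_{\kappa\notin\cS_0}\bar p_\kappa .
\]
As $\eps\to0$, the left-hand side tends to $\langle g|\chi(L_v(\xi_0))g\rangle$ by norm continuity.
Let $\chi$ increase to the indicator of the interior of $K$ with the points $t_\kappa(v)$,
$\kappa\in\cS_0$, removed. Then let $\cS_0$ exhaust $\cS$ and use \eqref{eq-sum}. Since $K$ is
arbitrary and the vectors $g$ are total, \eqref{eq-conc} follows.

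\emph{Step 4.} Let $\rho$ be a probability measure on $[3,4]$ of pure type $\circ$. Take
\[
\cG=L^2([3,4],\rho;\cK),\qquad(Ag)(v)=A_0g(v),\qquad(Bg)(v)=(W+v)g(v).
\]
Step 1 and \eqref{eq-model} give (1).

The operator $L(\xi_0)$ is the direct integral of the operators $L_v(\xi_0)$. By \eqref{eq-conc}, its
spectral projector vanishes on each Borel subset of $\mR\setminus\{0\}$ that is null for all the image
measures $(t_\kappa)_*\rho$. If $\lambda_\kappa(0)=\xi_0$, then $t_\kappa\equiv0$. Otherwise put
$t=t_\kappa(v)$ and $t'=t_\kappa(v')$. The bounds on the difference quotients give
\[
|t-t'|\le|v-v'|\,|t'|\le6|t-t'|,\qquad |t'|\le|\xi_0-\lambda_\kappa(0)|\le6|t'| .
\]
Hence $t_\kappa$ is bi-Lipschitz, and $(t_\kappa)_*\rho$ is of pure type $\circ$. So on
$\mR\setminus\{0\}$ the spectral measures of $L(\xi_0)$ are absolutely continuous with respect to a
measure of pure type $\circ$. This proves (2).

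Each $x\in I_0$ is a non-isolated point of $\spec H_\Lambda$. By
\cite[Theorems 1.29 and 3.2]{BGP}, $0$ is then a non-isolated point of $\spec T(x)$, and (2)
implies (3).

For the last assertion take $x\in I_0$ which is not an eigenvalue of $H_\Lambda$, so that
$\ker T(x)=\{0\}$. Among the three types, $x$ belongs only to $\spec_\bullet H_\Lambda$, and $0$
belongs only to $\spec_\circ T(x)$. It remains to vary $\bullet$ and $\circ$.
\end{proof}

\subsection{Exceptional coupling constants}

\begin{thm}\label{thm-null}
Let $\mathcal N\subset\mR$ be any set of zero Lebesgue measure. There is a model of the above kind
such that $Q(x)-\Lambda$ is pure point for a.e.\ $x\in I$, while for every $t\in\mathcal N$ the
spectrum of $H_{\Lambda+t}$ in $I$ is non-empty and purely singular continuous.
\end{thm}

\begin{proof}
Choose intervals $(t_j-\delta_j,t_j+\delta_j)$, $\delta_j>0$, with $\sum\delta_j<\infty$, such that
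each point of $\mathcal N$ lies in infinitely many of them. Put
$\eps_j:=4^{-j}(1+|t_j|+\delta_j)^{-1}$, $\cG=\cK$, and
\[
A:=\sum_j\eps_j\big(-t_j\sigma_3^j+\delta_j\sigma_1^j\big),\qquad
B:=1+\sum_j\eps_j\sigma_3^j\ge\frac23 .
\]
Lemma~\ref{lem-spin} applies to $A+tB-t$ with $a_j=\eps_j(t-t_j)$ and $b_j=\eps_j\delta_j$. Since
$r_j\le4^{-j}(1+|t|)$, the spectrum of $A+tB$ is covered by $2^n$ intervals of length $O(4^{-n})$
for each $n$. So it has zero measure. By \eqref{eq-pi}, the series $\sum\pi_j$ converges if and
only if
\[
s(t):=\sum_j\frac{\delta_j^2}{(t-t_j)^2+\delta_j^2}<\infty .
\]

We have $\int s(t)\,dt=\pi\sum\delta_j<\infty$. So for a.e.\ $t$, by the Borel--Cantelli lemma, almost
surely only finitely many signs take their less probable value, and $A+tB$ is pure point. By
\eqref{eq-model} and theorem~\ref{thm-ae}(1), $T(x)$ is pure point for a.e.\ $x\in I$.

For $t\in\mathcal N$ we have $s(t)=\infty$, hence $\prod(1-\pi_j)=0$. By L\'evy's theorem \cite{Le}, a
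convergent infinite convolution of discrete probability measures has no atoms if the product of
their largest atoms is zero. Thus $A+tB$ is purely singular continuous, and \eqref{eq-model}
completes the proof.
\end{proof}

\section{Quantum graphs with arbitrary couplings}\label{sec-graph}

We take the graphs of \cite[Section 3.5]{BGP}. Let $G$ be a countable directed graph with bounded
degrees and no isolated vertices. Each edge is a copy of $[0,1]$ and carries the same real potential
$U\in L^2[0,1]$ and an arbitrary magnetic potential. For a real function $\alpha$ on the vertices, let
$H[\alpha]$ be the Schr\"odinger operator with $\delta$-couplings of strengths $\alpha(v)$.

Let $\Delta_G$ be the normalized discrete magnetic Laplacian in the degree-weighted space $l^2(G)$.
Let $\sigma_D$ be the Dirichlet spectrum of one edge. Let $s(\cdot;z)$ and $c(\cdot;z)$ solve
$-y''+Uy=zy$ with $s(0;z)=c'(0;z)=0$ and $s'(0;z)=c(0;z)=1$. The boundary triple of
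\cite[Proposition 3.17]{BGP} has $\spec H^0=\sigma_D$. For $\Lambda=\alpha/\deg$ it gives
$H_t=H[\alpha+t\deg]$ and
\begin{equation}\label{eq-graph}
T(x)=\frac1{s(1;x)}\Big(\Delta_G-\frac{c(1;x)\outdeg+s'(1;x)\indeg}{\deg}\Big)-\frac{\alpha}{\deg}.
\end{equation}
In \cite[Theorem 3.18]{BGP} one needs $\alpha/\deg$ to be constant, and either $U$ to be even or
$\indeg=\outdeg$. Theorems~\ref{thm-common} and \ref{thm-ae} apply without these conditions, and give
the following.

\begin{thm}\label{thm-graph}
For any $G$, $U$ and $\alpha$ as above, the spectral types and multiplicities of $H[\alpha+t\deg]$
outside $\sigma_D$ are given, for every $t$, by the sets $Z_\bullet$ and the function $N$ of the
discrete operators \eqref{eq-graph}. For $\bullet\in\{\rp,\rac,\rsc\}$, the operator
$H[\alpha+t\deg]$ is purely of type $\bullet$ outside $\sigma_D$ for a.e.\ $t$ if and only if $T(x)$ is
purely of type $\bullet$ for a.e.\ $x$.
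\end{thm}

Consider in particular the lattice $\mZ^d$ with zero electric and magnetic potentials. Let $\Delta$
be its adjacency operator, and put $s(x):=\sin\sqrt x/\sqrt x$.

\begin{corol}\label{cor-lattice}
Let $\alpha:\mZ^d\to\mR$ be arbitrary.
\begin{enumerate}
\item[(1)] $H[\alpha+c]$ is pure point for a.e.\ $c\in\mR$ if and only if $\Delta-\lambda\alpha$ is pure
point for a.e.\ $\lambda\in\mR$.
\item[(2)] Let $\Delta-\lambda\alpha$ have no singular spectrum in an open set $O$ for a.e.\
$\lambda\in(-\lambda_0,\lambda_0)$. Then, for a.e.\ $c$, the operator $H[\alpha+c]$ has no singular
spectrum in
\[
\big\{x:\ 0<|s(x)|<\lambda_0,\ \ 2d\cos\sqrt x+c\,s(x)\in O\big\}.
\]
\end{enumerate}
\end{corol}

\begin{proof}
With $c=2dt$, formula \eqref{eq-graph} gives
\[
2d\,s(x)\big(T(x)-t\big)=\Delta-s(x)\alpha-\big(2d\cos\sqrt x+c\,s(x)\big).
\]
The function $s$ is analytic and non-constant, so the preimages of null sets under $s$ are null.
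Theorem~\ref{thm-ae}(1) now gives (2). Since $\sigma_D$ is countable, it also gives the ``if'' part
of (1). For the converse, note that $s$ is a diffeomorphism of $(-\infty,\pi^2)$ onto $(0,\infty)$, and
that $\Delta-\lambda\alpha$ is unitarily equivalent to $-(\Delta+\lambda\alpha)$.
\end{proof}

\begin{rem}
Let the $\alpha(v)$ be independent and uniformly distributed on a symmetric interval of any length.
The preprint \cite{O2} announces pure point spectrum for the two-dimensional Anderson model at every
disorder. Granting this, Fubini's theorem and item (1) show that for $d=2$ and a.e.\ mean coupling
$c$ the quantum graph is almost surely pure point at all energies. Likewise, the result announced in
\cite{O3} would supply the hypothesis of item (2) for $d\ge3$. These preprints are not used elsewhere
in the paper.
\end{rem}

\end{document}
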